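\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newcommand{\E}{\mathcal E}
\newcommand{\M}{\mathcal M}
\newcommand{\Char}{\operatorname{Char}}
\newcommand{\Ann}{\operatorname{Ann}}

\title{On the Linearization of Multi-Component and Fully Nonlinear Coverings of Determined Differential Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Lax--Sato linearization of first-order coverings in any number of independent variables. Let the base system be determined and have no characteristic hyperplanes. We prove that every effective, genuinely nonlinear quasi-linear covering with simple spectrum, with any number of pseudopotentials, has an effective Lax--Sato pair with one spectral parameter. This parameter is an eigenvalue of a coefficient matrix of the covering. We also prove that every effective, fully nonlinear scalar covering of a determined system is a contact Lax pair in four variables, the remaining variables being parameters. The number four is sharp.
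\end{abstract}

\section{Introductory notions and examples}

In \cite{Pr} A.K.~Prykarpatski, continuing work of I.S.~Krasil'shchik \cite{Kras}, examined how a nonlinear covering can be turned into a linear system of Lax--Sato type. A model case is the Manakov--Santini system \cite{MS}
\begin{equation}\label{MS}
\begin{aligned}
E_1&:=u_{xt}+u_{yy}+(uu_x)_x+v_xu_{xy}-v_yu_{xx}=0,\\
E_2&:=v_{xt}+v_{yy}+uv_{xx}+v_xv_{xy}-v_yv_{xx}=0.
\end{aligned}
\end{equation}
It is the compatibility condition of the covering
\begin{equation}\label{MScov}
w_y+(w+v_x)w_x+u_x=0,\qquad w_t+(w^2+wv_x+u-v_y)w_x+wu_x-u_y=0,
\end{equation}
whose solution graphs $\lambda=w$ are level sets of invariants of the vector fields
\[
Z_y=\partial_y+(\lambda+v_x)\partial_x-u_x\partial_\lambda,\qquad
Z_t=\partial_t+(\lambda^2+\lambda v_x+u-v_y)\partial_x+(u_y-\lambda u_x)\partial_\lambda .
\]
The general \emph{problem} posed in \cite{Pr} is to construct such fields, with one extra variable $\lambda$, from a compatible quasi-linear system for an $m$-component function $w$ of $x=(x_1,\dots,x_n)$ and $\tau=(\tau_1,\tau_2)$.

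The construction of \cite{Kras} applies when no derivatives $w_x$ occur, and it uses $m$ extra variables. In \cite{Pr} the case $m=1$ is treated by an auxiliary substitution, whose existence is argued only for $n=1$. In fact the scalar case needs no substitution. By the method of characteristics, the system
\begin{equation}\label{scalar}
\lambda_{\tau_k}=a_k([u],\lambda)\cdot\lambda_x+b_k([u],\lambda),\qquad k=1,2,
\end{equation}
is compatible exactly when the fields
\begin{equation}\label{LS}
Z_k=\partial_{\tau_k}-a_k\cdot\partial_x+b_k\partial_\lambda
\end{equation}
commute. Here $[u]$ stands for $x,\tau$ and finitely many derivatives of $u$. This equivalence is used by D.~Calderbank and B.~Kruglikov \cite{CK}, who also proved that nontrivial pairs \eqref{LS} of a determined system are characteristic for it. For relations nonlinear in $w_x$, the paper \cite{Pr} adapts the contact scheme of A.~Sergyeyev \cite{S1,S2}, who found determined systems in four variables with coverings
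\begin{equation}\label{contact}
\Psi_{\tau_k}=\Psi_{\bar z}\,f_k(\Psi_{\bar x}/\Psi_{\bar z}),\qquad k=1,2 .
\end{equation}

To our knowledge two questions have remained open. The first is the problem above for $m\ge2$ and $n\geq 1$, where $w_x$ is multiplied by matrices and the method of characteristics does not apply. The second is whether fully nonlinear scalar coverings give anything beyond \eqref{contact} in higher dimensions. The bound of four variables in \cite{CK} assumes a nondegenerate quadric as the characteristic variety, and the rigidity theorems of \cite{FK} concern cone structures with a fixed generic model. We make neither assumption.

All data are complex-analytic (real-analytic data are complexified), all statements are local near a generic point, and $n\ge1$. Let $\E[x,\tau;u]=0$ be a system of $N$ equations of the same order for $N$ functions. Denote its linearization by $\ell$ and its principal symbol by $\sigma(\xi,\eta)$, where $\xi,\eta$ are dual to $x,\tau$. The system is \emph{determined} if $\det\sigma\not\equiv0$. Its characteristic variety is $\Char=\{\det\sigma=0\}$.

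A \emph{covering} is a system
\begin{equation}\label{cov}
w_{\tau_k}=F_k([u],w,w_x),\qquad k=1,2,\quad w\in\mathbb C^m,
\end{equation}
for which $D_{\tau_1}F_2=D_{\tau_2}F_1$ holds on $\E$, identically in $w$ and its $x$-derivatives. Its linearization is
\begin{equation}\label{lin}
L_k\,\delta w=\gamma_k,\qquad L_k=D_{\tau_k}-\sum_j\frac{\partial F_k}{\partial w_{x_j}}D_{x_j}-\frac{\partial F_k}{\partial w},
\end{equation}
where $\gamma_k$ is the variation of $F_k$ in $u$. Call the covering \emph{ineffective} if \eqref{lin} has a solution $\delta w=\phi(\delta u)$ modulo $\ell\,\delta u=0$, where $\phi$ is a total differential operator with meromorphic coefficients. Otherwise call it \emph{effective}. This property is invariant under changes $w\mapsto\tilde w([u],w)$, and coverings that do not involve $u$ are ineffective. It is an infinitesimal analogue of the nontriviality conditions of \cite{CK,Ma}. Proposition~\ref{crit} gives a simple test for it.

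The matrices $A_k(\xi)=\sum_j\xi_j\,\partial F_k/\partial w_{x_j}$ commute, by \eqref{comm} below. Each joint eigenvalue $\alpha^i=(\alpha^i_1,\alpha^i_2)$ defines a \emph{mode}, the cone $\Gamma_i=\{\eta=\alpha^i(\xi)\}$ of codimension two. A mode is \emph{characteristic} if $\Gamma_i\subset\Char$. The spectrum is \emph{simple} if there are $m$ distinct modes, and then the joint eigenvectors $r_i(\xi)$ form a basis. Following Lax \cite{Lax}, a mode of a quasi-linear covering is \emph{genuinely nonlinear} if $r_i\cdot\partial_w\alpha^i\not\equiv0$.

\begin{Theorem}\label{A}
Let $\E$ be determined, with no hyperplane in $\Char$. Let the covering \eqref{cov} be quasi-linear with simple spectrum, with $m$ and $n$ arbitrary.
\begin{enumerate}
\item[(i)] Every genuinely nonlinear characteristic mode is linear: $\alpha_k=a_k\cdot\xi$. Let $\lambda([u],w)$ be any component of $a_1$ or $a_2$ that depends on $w$. Then $\lambda$ satisfies a closed scalar covering \eqref{scalar}, which is linearized by the Lax--Sato pair \eqref{LS}.
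\item[(ii)] Suppose that all characteristic modes are genuinely nonlinear. Then their functions $\lambda_1,\dots,\lambda_{m_0}$ are part of a coordinate system in the $w$-space. If the covering is effective, then $m_0\ge1$ and at least one of these scalar coverings is effective.
\end{enumerate}
In particular, if all modes are characteristic and genuinely nonlinear, a change of pseudopotentials decouples the covering into $m$ scalar coverings \eqref{scalar}.
\end{Theorem}

Now let $m=1$ and $p=w_x$. Call \eqref{cov} \emph{fully nonlinear} if no nontrivial linear combination of $F_1,F_2$ with coefficients independent of $p$ is affine in $p$. Introduce the characteristic vectors
\begin{equation}\label{Yk}
Y_k=\partial_{\tau_k}-a_k\cdot\partial_x+e_k\partial_w,\qquad a_k=\partial F_k/\partial p,\quad e_k=F_k-p\cdot a_k .
\end{equation}

\begin{Theorem}\label{B}
Let $\E$ be determined, and let a scalar covering \eqref{cov} be effective and fully nonlinear.
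\begin{enumerate}
\item[(i)] The vectors $Y_k$ depend on $p$ through a single function $\lambda$. As $p$ varies, they span an integrable distribution of rank exactly four on the $(x,w;\tau)$-space.
\item[(ii)] The characteristic fields of the covering descend to a commuting Lax--Sato pair $Y_k+b_k([u],w,\lambda)\partial_\lambda$.
\item[(iii)] On each solution $u$, the $(x,w;\tau)$-space has coordinates $(\bar x,\bar z,\chi_1,\dots,\chi_{n-1};\tau)$ in which the covering, written for a function $\Psi$ whose level sets are graphs of $w$, takes the form \eqref{contact}. The functions $f_k$ may depend on all the coordinates, but no derivatives in $\chi$ occur.
\end{enumerate}
\end{Theorem}

\begin{Corollary}\label{C}
Let $\E$ be determined, and suppose that no irreducible factor of $\det\sigma$ is a polynomial in four or fewer linear forms. Then every effective scalar covering \eqref{cov} of $\E$ is quasi-linear.
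\end{Corollary}

\section{The linearization scheme for quasi-linear coverings}

Let $K$ be the field of germs of meromorphic functions on the prolonged covering, $\mathcal D$ the ring of total differential operators over $K$, and $R=K[\xi,\eta]$. Linear differential expressions in $\delta u$, taken modulo $\ell\,\delta u=0$, form the left module $\M=\mathcal D^N/\mathcal D^N\ell$, which is filtered by order. Since $\det\sigma\ne0$, right multiplication by $\sigma$ is injective. Hence so is right multiplication by $\ell$, and the graded module of $\M$ is
\[
M=R^N/R^N\sigma .
\]
Varying the compatibility identity in $w$ and in $u$ gives
\begin{equation}\label{comm}
[L_1,L_2]=0,\qquad L_1\gamma_2=L_2\gamma_1\quad\text{in }\M^m .
\end{equation}
The covering is ineffective exactly when $\gamma_k=L_k\phi$ for some $\phi\in\M^m$.

The symbols $\hat L_k=\eta_k-A_k(\xi)$ commute and are monic in $\eta_k$. Division with remainder therefore gives two facts.
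\begin{enumerate}
\item[(K1)] If $g_1,g_2\in R^m$ and $\hat L_1g_2=\hat L_2g_1$, then $g_k=\hat L_kg$ for some $g\in R^m$.
\item[(K2)] The quotient $R^m/(\hat L_1R^m+\hat L_2R^m)$ is $K[\xi]^m$, with $\eta_k$ acting as $A_k(\xi)$.
\end{enumerate}

\begin{Proposition}\label{crit}
Suppose that $D_{\tau_1}F_2-D_{\tau_2}F_1=Q\,\E$ for arbitrary $u$, where $Q$ is a matrix of functions that does not vanish identically on $\E$. Then the covering is effective.
\end{Proposition}

\begin{proof}
Variation in $u$ gives the operator identity $L_1\gamma_2-L_2\gamma_1=Q\ell$. If $\gamma_k=L_k\phi+G_k\ell$, then $Q=L_1G_2-L_2G_1$. Choose a pair $(G_1,G_2)$ of least order $\nu\geq0$ with this last property. The terms of order $\nu+1$ cancel. By (K1), subtracting a suitable pair $(L_1G,L_2G)$ lowers the order, a contradiction.
\end{proof}

The next lemma extends the characteristic property of \cite{CK} to matrix and fully nonlinear coverings.

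\begin{Lemma}\label{char}
Let $L_1,L_2$ be commuting operators with symbols $\eta_k-A_k(\xi)$ and with no characteristic mode. Then every solution of $L_1\gamma_2=L_2\gamma_1$ in $\M^m$ has the form $\gamma_k=L_k\phi$. In particular, an effective covering has a characteristic mode.
\end{Lemma}

\begin{proof}
Let $\nu$ be the order of the pair $(\gamma_1,\gamma_2)$. Represent its symbols by $m\times N$ polynomial matrices $g_k$ of degree $\nu$. Then $\hat L_1g_2-\hat L_2g_1=q\sigma$ for some matrix $q$. Multiplying by the adjugate of $\sigma$, we see that $\det\sigma$ annihilates the columns of $q$ in the quotient (K2).

On this quotient $\det\sigma$ acts as a matrix with the nonzero eigenvalues $\det\sigma(\xi,\alpha^i(\xi))$, so it acts injectively. Hence $q=\hat L_1q_2-\hat L_2q_1$, and (K1) gives $g_k-q_k\sigma=\hat L_kg$. Subtracting $L_k\phi$, where $\phi$ has symbol $g$, lowers $\nu$. Induction completes the proof.
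\end{proof}

Next fix $[u]$, and let $P$ be the square-free part of $\det\sigma$. Consider cones $\eta=\alpha(\xi,\pi)$ in $\Char$ that depend nontrivially on parameters $\pi$. The singular locus of $\Char$ has dimension at most $n$, so it does not contain the generic cone of the family. Differentiate $P(\xi,\alpha)=0$ in $\xi$ and in $\pi$. At a generic point $\zeta=(\xi,\alpha)$ we find that $c=\partial P/\partial\eta\ne0$, that
\begin{equation}\label{cda}
c\cdot d_\pi\alpha=0,
\end{equation}
and that the tangent hyperplane to $\Char$ is
\begin{equation}\label{H}
H_\zeta=\bigl\{(\tilde\xi,\tilde\eta):\ c\cdot\bigl(\tilde\eta-\tilde\xi\cdot\partial_\xi\alpha(\xi)\bigr)=0\bigr\}.
\end{equation}
The following is a form of the classical description of ruled and developable hypersurfaces, cf.\ \cite{GH}. A prime always denotes $\partial_\lambda$.

\begin{Lemma}\label{ruled}
Suppose in addition that $\alpha_k=a_k(\pi)\cdot\xi$. After possibly interchanging $\tau_1$ and $\tau_2$, one of the following holds.
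\begin{enumerate}
\item[(a)] The $a_k$ depend on $\pi$ through one function $\lambda$, and $a_1',a_2'$ are linearly independent. The hyperplanes $H_\zeta$ along a given cone intersect exactly in that cone.
\item[(b)] The $a_k$ depend on $\pi$ through one function $\lambda$, with $a_1'=\lambda a_2'$ and $a_2'\ne0$. Here $c$ is proportional to $(1,-\lambda)$.
\item[(c)] A combination $a_1-c_0a_2$ with constant $c_0$ is constant, and $\Char$ contains a hyperplane.
\end{enumerate}
\end{Lemma}

\begin{proof}
By \eqref{cda}, the linear maps $\xi\mapsto\xi\cdot da_k$, $k=1,2$, have linearly dependent values at every $\xi$. Two such maps are proportional or have their images in a common line. If they are not proportional, then $\pi\mapsto(a_1,a_2)$ has rank one and $a_1',a_2'$ are independent. The direction of $c\propto(a_2'\cdot\xi,-a_1'\cdot\xi)$ then varies with $\xi$, which gives (a).

Otherwise we may write $da_1=\lambda\,da_2$ with $da_2\ne0$, whence $d\lambda\wedge da_2=0$. If $d\lambda\ne0$, we obtain (b). If $d\lambda=0$, the cones sweep out an open part of a fixed hyperplane, which gives (c).
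\end{proof}

For the rest of this section the covering is quasi-linear with simple spectrum. For two modes $i,j$ and two points $\xi,\tilde\xi$, define vectors in $\mathbb C^2$ by
\[
\Delta_{ij}=\alpha^j(\tilde\xi)-\tilde\xi\cdot\partial_\xi\alpha^i(\xi),\qquad
\rho_{ij}=r_j(\tilde\xi)\cdot\partial_w\alpha^i(\xi).
\]
The first identity below is an instance of the integrability of characteristics \cite{GQS}. The second is a multidimensional form of Tsarev's commutativity condition \cite{Ts}.

\begin{Lemma}\label{tsarev}
For all modes $i,j$,
\begin{equation}\label{inv}
(D_{\tau_1}-\partial_\xi\alpha^i_1\cdot D_x)\,\alpha^i_2=(D_{\tau_2}-\partial_\xi\alpha^i_2\cdot D_x)\,\alpha^i_1,
\qquad \Delta_{ij}\wedge\rho_{ij}=0 .
\end{equation}
\end{Lemma}

\begin{proof}
Conjugate $L_1,L_2$ by a formal pseudodifferential operator in $x$ of order zero whose symbol is a matrix of eigenvectors. The new symbols are $\eta_k-\Lambda_k+C_k+\cdots$, where $\Lambda_k=\operatorname{diag}(\alpha_k^i)$ and $C_k$ has degree zero. The terms of degree one in $[L_1,L_2]=0$ give
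\[
\{\eta_1-\Lambda_1,\eta_2-\Lambda_2\}-[\Lambda_1,C_2]+[\Lambda_2,C_1]=0,
\]
where the Poisson bracket is taken with total derivatives. The two matrix commutators have zero diagonal, and the first identity follows.

Take the part of this identity that is linear in $w_x$, and evaluate it at $w_{x_l}=\tilde\xi_l\,r_j(\tilde\xi)$. The corresponding part of $w_{\tau_k}$ is $\alpha^j_k(\tilde\xi)\,r_j(\tilde\xi)$. The result is the second identity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Let $\Gamma_i$ be characteristic and genuinely nonlinear. We use \eqref{cda} and \eqref{H} with $\pi=w$. They show that $c\cdot\rho_{ij}=0$ for all $j$, and that $c\cdot\Delta_{ij}=0$ exactly when $(\tilde\xi,\alpha^j(\tilde\xi))\in H_\zeta$. Together with \eqref{inv}, this gives
\begin{equation}\label{impl}
\rho_{ij}\not\equiv0\quad\Longrightarrow\quad\Gamma_j\subset H_\zeta\ \text{ for all generic }\zeta\in\Gamma_i .
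\end{equation}

\emph{Step 1: the mode is linear.} By genuine nonlinearity, \eqref{impl} applies with $j=i$. Suppose that $\Gamma_i$ is not linear. Having codimension two, it then lies in at most one hyperplane, so $H_\zeta=\Ann z$ for a vector $z(w)$ independent of $\xi$. The direction of $z$ varies with $w$, for otherwise the moving cones $\Gamma_i$ would sweep out an open part of a hyperplane in $\Char$.

Differentiate $\langle\zeta,z\rangle=0$ in $w$ at fixed $\xi$. Since $\partial_w\zeta\in H_\zeta$, we get $\langle\zeta,\partial_wz\rangle=0$. Thus $\Gamma_i$ lies in two distinct hyperplanes, a contradiction.

So $\alpha^i_k=a_k\cdot\xi$, and case (a) or (b) of Lemma~\ref{ruled} holds. We use the function $\lambda$ of that lemma; any nonconstant component of $a_1,a_2$ is a reparametrization of it. Genuine nonlinearity means that $r_i\cdot\partial_w\lambda\ne0$.

\emph{Step 2: no other mode lies in all the $H_\zeta$.} This is clear in case (a). In case (b), suppose that for some $j\neq i$ we have identically
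\begin{equation}\label{res}
\alpha^j_1-\lambda\alpha^j_2=(a_1-\lambda a_2)\cdot\xi .
\end{equation}
Then $\alpha_2^j\ne a_2\cdot\xi$, because the modes are distinct. Put $\tilde\xi=\xi$. By Euler's identity $\Delta_{ji}=\alpha^i-\alpha^j$. This vector is nonzero and is annihilated by $(1,-\lambda)$. By \eqref{inv}, $\rho_{ji}$ is annihilated by $(1,-\lambda)$ too. But differentiating \eqref{res} along $r_i$ and using $a_1'=\lambda a_2'$ gives
\[
(1,-\lambda)\cdot\rho_{ji}=(\alpha^j_2-a_2\cdot\xi)\;r_i\cdot\partial_w\lambda\ne0,
\]
a contradiction.

\emph{Step 3: the equations for $\lambda$ close.} By \eqref{impl} and Step 2, $r_j\cdot\partial_w\lambda=0$ for $j\ne i$. Hence $d_w\lambda$ is a left eigenvector of $A_k(\xi)$ with eigenvalue $a_k\cdot\xi$. Put $X_k=D_{\tau_k}-a_k\cdot D_x$. It follows that $b_k:=X_k\lambda$ does not contain $w_x$.

The first identity in \eqref{inv} says that $X_1a_2=X_2a_1$, that is, $[X_1,X_2]=0$. It shows that $b_1a_2'-b_2a_1'$ is a function of $([u],\lambda)$. In case (a), $b_1$ and $b_2$ are therefore functions of $([u],\lambda)$.

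In case (b) we get $b_1=\lambda b_2+b_0([u],\lambda)$. The relation $X_1b_2=X_2b_1$ becomes
\[
(X_1-\lambda X_2)\,b_2=b_2^2+X_2b_0,
\]
and its right side does not contain $w_x$. Evaluating the part linear in $w_x$ as in Lemma~\ref{tsarev}, we find
\[
\bigl((1,-\lambda)\cdot\Delta_{ij}\bigr)\;r_j\cdot\partial_wb_2=0 .
\]
For $j\ne i$ the first factor is nonzero by Step 2. So $d_wb_2$ is proportional to $d_w\lambda$, and again $b_k=b_k([u],\lambda)$.

Thus $\lambda$ satisfies \eqref{scalar}. The commuting operators $X_k$ act on functions of $([u],\lambda)$ as the fields \eqref{LS}, so these fields commute. This proves (i).

\emph{Step 4: effectiveness.} The forms $d_w\lambda_1,\dots,d_w\lambda_{m_0}$ are left eigenvectors for distinct modes, so they are independent. Complete the $\lambda_i$ to coordinates $(\lambda_1,\dots,\lambda_{m_0},\tilde w)$. In these coordinates the $L_k$ are block triangular. Their diagonal blocks $\tilde L_k$ belonging to $\tilde w$ commute and have no characteristic mode.

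Suppose that all $m_0\geq0$ scalar coverings are ineffective. Subtracting a suitable $L_k\phi$ then reduces $\gamma_k$ to $(0,\tilde\gamma_k)$, where $\tilde L_1\tilde\gamma_2=\tilde L_2\tilde\gamma_1$. By Lemma~\ref{char}, $(0,\tilde\gamma_k)=L_k(0,\tilde\phi)$. Hence the whole covering is ineffective, which proves (ii).
\end{proof}

\subsection{Example: the Manakov--Santini, ABC and Toda equations}

The three-dimensional examples of \cite{Pr} are the system \eqref{MS}, the ABC equation
\[
u_tu_{xy}-k_1u_xu_{ty}-k_2u_yu_{tx}=0
\]
(we take $k_1k_2\ne0$), and the Toda singular manifold equation $u_{xy}\sinh^2u_t=u_xu_yu_{tt}$. Their characteristic varieties are, respectively,
\begin{gather*}
\xi\eta_t+\eta_y^2+v_x\xi\eta_y+(u-v_y)\xi^2=0,\qquad
u_t\xi\eta_y-k_1u_x\eta_t\eta_y-k_2u_y\xi\eta_t=0,\\
\xi\eta_y\sinh^2u_t-u_xu_y\eta_t^2=0 .
\end{gather*}
These are nondegenerate conics, so Theorem~\ref{A} applies to all three.

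For \eqref{MS} one has $[Z_y,Z_t]=-E_2\partial_x+E_1\partial_\lambda$, so \eqref{MScov} is effective by Proposition~\ref{crit}. If $\lambda_1,\lambda_2$ solve \eqref{MScov}, then $w^1=\lambda_1+\lambda_2$ and $w^2=\lambda_1\lambda_2$ satisfy a coupled covering. Its $y$-part is
\[
w^1_y=-(w^1+v_x)w^1_x+w^2_x-2u_x,\qquad w^2_y=-w^2w^1_x-v_xw^2_x-u_xw^1 .
\]
The eigenvalues $-\lambda_i-v_x$ of its matrix recover the two spectral parameters. By Theorem~\ref{A}, the eigenvalues decouple in this way every quasi-linear covering of these equations whose modes are simple, characteristic and genuinely nonlinear.

\subsection{Example: a characteristic hyperplane}\label{hyp}

For any $G\ne0$, the system $w_{\tau_1}=0$, $w_{\tau_2}=u\,G(w,w_x)$ is an effective covering of the equation $u_{\tau_1}=0$, by Proposition~\ref{crit}. Take $n=1$ and
\[
G=\bigl((2w^1+w^2)w^1_x,\ (w^1+2w^2)w^2_x\bigr).
\]
Both modes are characteristic and genuinely nonlinear, but neither eigenvalue satisfies a closed scalar equation. So the assumption on hyperplanes in Theorem~\ref{A} cannot be dropped.

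\section{The contact geometry linearization scheme}

\subsection{The setup}

Assume the hypotheses of Theorem~\ref{B}. By Lemma~\ref{char}, the subspaces $\Gamma(p)=\{\eta_k=a_k\cdot\xi\}$ lie in $\Char$. Apply Lemma~\ref{ruled} with $\pi=p$. Full nonlinearity excludes case (c). In case (a) the symmetry of the Hessians $\partial a_k/\partial p=a_k'\otimes\partial_p\lambda$ would make both $a'_k$ parallel to $\partial_p\lambda$, which is impossible. So case (b) holds.

Since $d_pe_k=-p\cdot a_k'\,d_p\lambda$, the $e_k$ also depend on $p$ only through $\lambda$, and
\begin{equation}\label{env}
e_k'+p\cdot a_k'=0,\qquad Y_1'=\lambda Y_2' .
\end{equation}
From now on vector fields live on the $(x,w;\tau)$-space and depend on $[u]$ and $\lambda$. Brackets are taken at fixed $\lambda$. Put
\[
Y=Y_1-\lambda Y_2,\qquad V_j=\langle Y,Y',\dots,Y^{(j)}\rangle,\qquad
\theta_p=dw-p\cdot dx-F_1\,d\tau_1-F_2\,d\tau_2 .
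\]
Then $Y'=-Y_2$ and $Y''=-Y_2'\ne0$, so $V_2$ has rank three. By \eqref{Yk} and \eqref{env}, $\theta_p$ annihilates $V_2$.

A level set of $\lambda$ in the $p$-space is an open part of the affine hyperplane $e_2'+p\cdot a_2'=0$. Hence the forms $\theta_p$ with a given value of $\lambda$ span $\Ann V_2$. Differentiating the equation of this hyperplane in $p$ gives $a_2'+\theta_p(Y_2'')\,\partial_p\lambda=0$. Therefore
\begin{equation}\label{rank4}
\theta_p(Y''')\ne0,\qquad \operatorname{rank}V_3=4 .
\end{equation}

In this section $\M$ and $M$ have coefficients in the field $K_1$ of functions of $([u],w,\lambda)$, which embeds in $K$. We also use vector fields with components in $\M$ or $M$. For these, $f\in V_j$ means $f\in V_j\otimes\M$ or $f\in V_j\otimes M$.

Let $X_k=D_{\tau_k}-a_k\cdot D_x$ be the characteristic operators on the covering. Then $L_k=X_k-\partial_wF_k$ and $X_kw=e_k$. For each independent variable $z$ we have $X_kw_z=\partial_zF_k+w_z\partial_wF_k$, with the derivatives of $F_k$ taken at fixed $p$. By \eqref{env}, a derivative of $F_k$ at fixed $p$ equals $\theta_p$ applied to the same derivative of $Y_k$ at fixed $\lambda$. Combining these facts gives
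\begin{equation}\label{key}
\gamma_k=\theta_p(\delta Y_k),\qquad
L_k\bigl(\theta_p(f)\bigr)=\theta_p([Y_k,f])+\theta_p(f')\,X_k\lambda ,
\end{equation}
where $f$ has components in $K_1$ or in $\M$.

Taking $k=1$ and $f=Y_2$, we find $[Y_1,Y_2]\in V_2$. This bracket has no $\tau$-components, so
\begin{equation}\label{kappa}
[Y,Y']=\kappa Y''
\end{equation}
for some function $\kappa$. Consequently the variation $g=\delta Y$ satisfies
\begin{equation}\label{L}
[g,Y']+[Y,g']-\kappa g''\in V_2 .
\end{equation}
Call an $\M$-valued field $g$ \emph{trivial} if $g=[Y,f]+\epsilon$ with $f'\in V_1$ and $\epsilon\in V_1$.

\begin{Lemma}\label{triv}
Trivial fields satisfy \eqref{L}. If $\delta Y$ is trivial, the covering is ineffective.
\end{Lemma}

\begin{proof}
We compute modulo $V_2$. For $g=\mu_0Y+\mu_1Y'$, the left side of \eqref{L} is $\mu_1([Y,Y'']-\kappa Y''')$. This vanishes by the $\lambda$-derivative of \eqref{kappa}.

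For $g=[Y,f]$, the Jacobi identity turns the left side into
\[
[\kappa Y'',f]-\kappa[Y'',f]-2\kappa[Y',f']+[Y,[Y,f']]-\kappa[Y,f''] .
\]
The first two terms combine to a multiple of $Y''$. Write $f'=\mu_0Y+\mu_1Y'$. Then $[Y,f']$ and $[Y',f']$ lie in $V_2$. Both $[Y,[Y,f']]$ and $\kappa[Y,f'']$ are congruent to $\kappa\mu_1[Y,Y'']$, so the sum vanishes.

Finally, if $\delta Y=[Y,f]+\epsilon$ is trivial, then $\delta Y\equiv[Y,f]$ and $\delta Y'\equiv[Y',f]$. Since $Y_1=Y-\lambda Y'$ and $Y_2=-Y'$, we get $\delta Y_k\equiv[Y_k,f]$. Now \eqref{key} gives $\gamma_k=L_k(\theta_p(f))$.
\end{proof}

\subsection{The reduction to four variables}

The symbol of $Y$ as an operator on $\M$ is
\[
s=\eta_1-a_1\cdot\xi-\lambda(\eta_2-a_2\cdot\xi).
\]
The linear forms $s$, $s'=-(\eta_2-a_2\cdot\xi)$ and $s''=a_2'\cdot\xi$ are independent. The form $s$ does not divide $\det\sigma$, because $\det\sigma$ is independent of $\lambda$ and has finitely many linear factors. Below, $\equiv$ means congruence modulo $sM$. The next lemma is the point at which determinedness forces the dimension bound.

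\begin{Lemma}\label{depth}
Multiplication by $s$ is injective on $M$. If $h\in M$ satisfies $s'h\equiv0$ and $(s'')^2h\equiv0$, then $h\equiv0$.
\end{Lemma}

\begin{proof}
Represent $h$ by a row, and denote reduction modulo $s$ by a bar. The ring $\bar R$ is a polynomial ring, and $\det\bar\sigma\ne0$. If $sh=q\sigma$, then $\bar q=0$, so $h\in R^N\sigma$.

If $\bar s'\bar h=q_1\bar\sigma$ and $(\bar s'')^2\bar h=q_2\bar\sigma$, then $(\bar s'')^2q_1=\bar s'q_2$. As $\bar s'$ and $\bar s''$ are coprime, $q_1=\bar s'q$ for some row $q$. Hence $\bar h=q\bar\sigma$.
\end{proof}

If $g$ solves \eqref{L} and has order at most $\nu$, its symbol $\hat g$ of degree $\nu$ satisfies
\begin{equation}\label{S}
s\hat g'-s'\hat g\in V_2 .
\end{equation}

\begin{Lemma}\label{div}
Suppose that \eqref{S} holds and that $\theta(\hat g)\equiv0$ for all $\theta\in\Ann V_2$. Then $\hat g=s\hat f+\hat\epsilon$, where $\hat f$ has degree $\nu-1$, $\hat f'\in V_1$ and $\hat\epsilon\in V_1$.
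\end{Lemma}

\begin{proof}
Let $\theta\in\Ann V_2$, and write $\theta(\hat g)=sh_0$. By \eqref{S}, $\theta(\hat g')=s'h_0$, so $\theta'(\hat g)=sh_0'$. By \eqref{rank4}, the forms $\theta$ and $\theta'$ span $\Ann V_1$. Hence $\hat g=s\hat f+\hat\epsilon$ with $\hat\epsilon\in V_1$.

Now \eqref{S} gives $s^2\hat f'\in V_2$, so $\hat f'\in V_2$. Subtracting a multiple of $Y'$ from $\hat f$, and adjusting $\hat\epsilon$, we achieve $\hat f'\in V_1$.
\end{proof}

Such symbols can be lifted. The module $\M$ is obtained by extension of scalars from the corresponding module over the functions of $[u]$. A linear splitting of the filtration of the latter therefore gives a $K_1$-linear lifting $M\to\M$ that commutes with $\partial_\lambda$. It takes $\hat f,\hat\epsilon$ to fields $f,\epsilon$ with $f'\in V_1$ and $\epsilon\in V_1$.

\begin{Proposition}\label{main}
Unless $V_3$ is independent of $\lambda$ and integrable, every solution of \eqref{L} is trivial.
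\end{Proposition}

\begin{proof}
\emph{Case 1: $Y^{(4)}\notin V_3$.} Let $g$ be a solution of order $\nu$, and let $\theta\in\Ann V_3$. Then $\theta$ and $\theta'$ lie in $\Ann V_2$, and in the present case such forms span it. Put $h=\theta(\hat g)$ and $h_1=\theta'(\hat g)$. Applying $\theta$ and $\theta'$ to \eqref{S} gives
\[
s(h'-h_1)=s'h,\qquad s'h_1\equiv0 .
\]
The first equation gives $s'h\equiv0$, and its $\lambda$-derivative gives $s''h\equiv-s'h_1\equiv0$. By Lemma~\ref{depth}, $h=sh_0$. The first equation then yields $h_1=sh_0'$.

So Lemma~\ref{div} applies. The field $g-[Y,f]-\epsilon$ has order less than $\nu$, and it solves \eqref{L} by Lemma~\ref{triv}. By induction, $g$ is trivial.

\emph{Case 2: $V=V_3$ is independent of $\lambda$ but not integrable.} Choose a complement $T$ to $V$ that is independent of $\lambda$. Let $\omega\colon\Lambda^2V\to T$ be the bracket modulo $V$. It is nonzero and independent of $\lambda$.

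By \eqref{kappa} and its derivative, $\omega(Y,V_2)=0$. Moreover $\omega(Y,Y''')\ne0$. Otherwise $Y$ would lie in the kernel of $\omega$ for all $\lambda$, and so would its derivatives, which span $V$.

Split a solution as $g=g_V+g_T$, and give it the weight
\[
\nu=\max(\operatorname{ord}g_V,\ \operatorname{ord}g_T+1).
\]
Let $\hat g$ be the symbol of $g_V$ in degree $\nu$, and $h$ the symbol of $g_T$ in degree $\nu-1$. Then \eqref{S} holds, and the $T$-component of \eqref{L} in degree $\nu$ reads
\begin{equation}\label{T}
sh'-s'h+\omega(\hat g,Y')+\omega(Y,\hat g')=0 .
\end{equation}
Put $\beta=sh-\omega(Y,\hat g)$. By \eqref{S}, $s\,\omega(Y,\hat g')=s'\omega(Y,\hat g)$. It follows that $s\beta'-2s'\beta$ is $s$ times the left side of \eqref{T}, so it vanishes. Differentiating twice, we obtain
\[
s\beta'=2s'\beta,\qquad s\beta''=s'\beta'+2s''\beta,\qquad s\beta'''=3s''\beta'+2s'''\beta .
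\]
The first two equations give $s'\beta\equiv0$ and $s'\beta'\equiv-2s''\beta$. Multiplying the third by $s'$ then gives $6(s'')^2\beta\equiv0$. By Lemma~\ref{depth}, $\beta=s\beta_1$.

Now $s\beta_1'=s'\beta_1$, and differentiation gives $s\beta_1''=s''\beta_1$. Lemma~\ref{depth} applies again, so $\beta=s^2\hat C$. Here $\hat C$ has values in $T$, has degree $\nu-2$, and satisfies $\hat C'=0$.

Thus $\omega(Y,\hat g)=s(h-s\hat C)$. Since $\omega(Y,\cdot)$ has kernel $V_2$, the $Y'''$-component of $\hat g$ is divisible by $s$. Lemma~\ref{div} gives
\[
\hat g=s\hat f+\hat\epsilon,\qquad h=\omega(Y,\hat f)+s\hat C,
\]
with $\hat f\in V$. Lift $\hat f,\hat\epsilon,\hat C$ as above. The right sides are exactly the two symbols of the trivial field $[Y,f+C]+\epsilon$. Subtracting this field from $g$ lowers the weight. By induction, $g$ is trivial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
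The covering is effective, so $\delta Y$ is not trivial by Lemma~\ref{triv}. By Proposition~\ref{main} and \eqref{rank4}, $V=V_3$ is an integrable distribution of rank four, independent of $\lambda$. It is the span of the $Y_k$ as $\lambda$ varies. This proves (i).

By integrability, $[Y_k,Y'']+b_kY'''\in V_2$ for some functions $b_k([u],w,\lambda)$. Formula \eqref{key} with $f=Y''$, together with \eqref{rank4}, gives $X_k\lambda=b_k$. The operators $X_k$ commute by \eqref{comm}, and they act on functions of $([u],w,\lambda)$ as $Y_k+b_k\partial_\lambda$. This proves (ii).

On a solution $u$, choose independent first integrals $\chi_1,\dots,\chi_{n-1}$ of $V$. Complete $(\chi;\tau)$ to a coordinate system by functions $\bar x,\bar z$. Then $Y_k=\partial_{\tau_k}-\mu_k\partial_{\bar x}-\nu_k\partial_{\bar z}$ for some functions $\mu_k,\nu_k$. The covering says that $d\Psi$ is proportional to some $\theta_p$, that is, $d\Psi\in\Ann V_2$ for some $\lambda$:
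\[
\Psi_{\tau_k}=\mu_k\Psi_{\bar x}+\nu_k\Psi_{\bar z},\qquad \mu_2'\Psi_{\bar x}+\nu_2'\Psi_{\bar z}=0 .
\]
Since $Y''$ and $Y'''$ are independent, the last equation determines $\lambda$ in terms of $\Psi_{\bar x}/\Psi_{\bar z}$. Substitution into the first two gives \eqref{contact}, which proves (iii).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C}]
Suppose that an effective scalar covering is not quasi-linear. Then the subspaces $\Gamma(p)\subset\Char$ move with $p$ and fill a dense part of a component of $\Char$. By hypothesis this component is not a hyperplane, so the covering is fully nonlinear.

Let $W$ be the annihilator of the projection of $V$ to the $(x;\tau)$-space. By Theorem~\ref{B}, $W$ has codimension at most four, and every $\Gamma(p)$ contains it. The component is therefore invariant under translations by $W$. Its equation is a polynomial in at most four linear forms, contrary to the hypothesis.
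\end{proof}

\subsection{Example: Sergyeyev's four-dimensional system}

In \eqref{contact} take
\[
f_1=q^2+u_1q+u_0,\qquad f_2=q^3+2u_1q^2+u_3q+u_2,\qquad q=\Psi_{\bar x}/\Psi_{\bar z}.
\]
By \cite[Section~2]{S1}, the compatibility expression is $\Psi_{\bar z}$ times a polynomial in $q$. Its coefficients form a system of four first-order equations that can be solved for the $\bar z$-derivatives of $u_0,\dots,u_3$. So the system is determined, and the covering is effective by Proposition~\ref{crit}. It is fully nonlinear, since the second derivatives of $f_1,f_2$ in $q$ are not proportional.

The subspaces $\Gamma(p)$ are the tangent planes to the cone over the twisted cubic $q\mapsto(q,1,f_1,f_2)$. The equation of their union is the discriminant of a binary cubic, which requires four linear forms. Hence four cannot be replaced by three in Corollary~\ref{C}.

The hypotheses on the covering in Theorem~\ref{B} are also needed. Any pair $w_{\tau_k}=F_k(w_x)$ with constant coefficients covers every equation, ineffectively. The covering of Section~\ref{hyp} with $m=1$ and $G=\sum_jw_{x_j}^2$ is effective, but one of its equations is linear, and its characteristic vectors span all $n+3$ directions.

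\section{Conclusions}

We have solved the linearization problem of \cite{Pr} for genuinely nonlinear coverings with simple spectrum, with any number of pseudopotentials and independent variables, over determined systems without characteristic hyperplanes. Each characteristic mode yields a Lax--Sato pair whose spectral parameter is a characteristic speed of the covering. If the covering is effective, so is at least one of these pairs.

For effective, fully nonlinear scalar coverings of determined systems, the contact scheme is exhaustive: in every dimension they reduce, on each solution, to Sergyeyev's four-variable form with parameters. The results are local and analytic. Coverings with multiple modes, and fully nonlinear coverings with several components, are not classified here.

\end{document}
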